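\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Global weak solutions with large data to a model for magnetoviscoelasticity in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

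\begin{abstract}
We study a model for magnetoviscoelastic materials that couples the Navier--Stokes equations, a regularized equation for the deformation gradient and the Landau--Lifshitz--Gilbert equation for the magnetization $M$. Global weak solutions were known in two dimensions, for small data in bounded domains and for large data on the torus.

First, we construct global weak solutions for all data of finite energy in bounded domains of dimension two and three, with the magnetic force written as $-(\nabla M)^\top\Delta M$. The proof uses solenoidal test functions that almost vanish where the energy concentrates. Second, in two dimensions we prove uniqueness in the energy class and show that each singular time costs at least $2\pi$ of energy. Finally, in three dimensions we prove weak-strong uniqueness, and we show that the formulation with the force in divergence form is not closed under weak convergence.
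\end{abstract}

\section{Introduction}

In a magnetoviscoelastic material, the flow transports a deformation gradient and a magnetization of unit length, and both act back on the flow. The magnetic force is a product of two quantities which the energy controls only in $L^2$. This is the main obstacle to the construction of weak solutions. We overcome it without any restriction on the size of the data.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded $C^\infty$-domain and $Q=(0,T)\times\Omega$. The velocity $v:Q\to\R^d$, the deformation gradient $F:Q\to\R^{d\times d}$ and the magnetization $M:Q\to\Sp\subset\R^3$ satisfy
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla p-\Delta v&=\dvr(W'(F)F^\top)-(\nabla M)^\top\Delta M+(\nabla H)^\top M,\quad\dvr v=0,\label{NS}\\
\partial_tF+(v\cdot\nabla)F-\nabla vF&=\kappa\Delta F,\label{DG}\\
\partial_tM+(v\cdot\nabla)M&=\tau-\beta M\times\tau+g(M).\label{LLG}
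\end{align}
Here $W$ is the elastic energy density, $H$ is the external field, $\kappa>0$, $\alpha\ge0$, $\beta\in\R$, and
\[
\tau=\Delta M+|\nabla M|^2M,\quad g(M)=-\beta M\times H_\res-M\times(M\times H_\res),\quad H_\res=H-\alpha(M\cdot e_3)e_3.
\]
For $\alpha=\beta=1$ this is the model of \cite{BFLS,KKS}. There the force is written as $-\dvr(\nabla M\odot\nabla M)$, with $\nabla M\odot\nabla M=(\nabla M)^\top\nabla M$. Wherever $M$ is of class $W^{2,2}$, this only changes the pressure, because
\begin{equation}\label{stress}
\dvr(\nabla M\odot\nabla M)=(\nabla M)^\top\Delta M+\tfrac12\nabla|\nabla M|^2.
\end{equation}
For $\alpha=\beta=0$, $H=0$ and $F=0$ one obtains the simplified Ericksen--Leslie system for liquid crystals.

Extending \cite{BFLS}, Kalousek, Kortum and Schl\"omerkemper \cite{KKS} constructed global weak solutions for $d=2$, convex $W$, $M_0\in W^{2,2}$ and small energy. De Anna, Kortum and Schl\"omerkemper \cite{DKS} allowed large data on the two-dimensional torus, for convex $W$ with $W'(A)-\chi A$ bounded for some $\chi>0$ and for $\dvr F_0^\top=0$. They proved uniqueness among solutions that are locally in $L^2(W^{2,2})$ between finitely many singular times. For $d=3$, there are strong solutions for short times or small data, see \cite{DSS,ShS} and the references therein, and, for $\kappa=0$, dissipative solutions, whose equations contain a defect term \cite{KS}.

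The situation for the Ericksen--Leslie system is similar. In two dimensions one can pass to the limit in the stress in spite of energy concentration \cite{Kortum,DHW}, in the spirit of DiPerna and Majda \cite{DM}. In three dimensions, global weak solutions are known if the initial director lies in a hemisphere (Lin and Wang \cite{LW}, see also \cite{BN}) or under axial symmetry \cite{KW}. The case of general data is described as open in \cite{DLS}.

Theorem~\ref{T:ex} gives global weak solutions to \eqref{NS}--\eqref{LLG} for all data of finite energy and $d\in\{2,3\}$. No defect term appears, and some nonconvex $W$ are allowed. To our knowledge, the case $d=3$ is new also for the Ericksen--Leslie system. For $d=2$ the two forms of the force agree, and Theorem~\ref{T:2d} adds uniqueness under the energy inequality alone. It also recovers the regularity in \cite[Theorem 2.3]{KKS}, with the unspecified smallness constant replaced by $2\pi$.

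For $d=3$ the way the force is written matters. Our solutions satisfy \eqref{NS} in all of $Q$, but we prove \eqref{stress} only outside a closed set of finite length in almost every time slice. Existence with the force in divergence form, which is the formulation of \cite{LW}, thus remains open for general data. Proposition~\ref{P:example} shows that this formulation is not preserved under weak limits, even of exact steady solutions. Theorem~\ref{T:ws} shows that the formulation used here has the weak-strong uniqueness property.

The idea of the existence proof is as follows. The energy of Ginzburg--Landau approximations can concentrate only on one-dimensional sets, as in \cite{LW}. We do not exclude this. Such sets have zero capacity, so they cannot exert a force on a viscous fluid with finite dissipation. To turn this into a proof, we modify a given test function so that it almost vanishes on these moving sets, while it stays bounded and solenoidal and its time derivative remains under control.

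The article is organized as follows. Section~\ref{S:results} states the results. Section~\ref{S:ex} proves existence, using the test functions constructed in Section~\ref{S:key}. Section~\ref{S:2d} treats the planar case, and Section~\ref{S:ws} contains the weak-strong uniqueness and the example. Auxiliary inequalities are collected in the Appendix.

\section{Statement of the main results}\label{S:results}

We impose the conditions
\begin{equation}\label{BC}
v=0,\quad F=0,\quad(\nabla M)n=0\quad\text{on }(0,T)\times\partial\Omega,\qquad(v,F,M)(0)=(v_0,F_0,M_0).
\end{equation}
The norms of $L^q$ and $W^{k,q}$ in the space variable are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. The spaces $L^2_{\dvr}$ and $W^{1,q}_{0,\dvr}$ are the closures of the solenoidal fields of class $C_c^\infty(\Omega)$, and $W^{2,2}_n=\{u\in W^{2,2}:(\nabla u)n=0\}$. We write $L^q(X)$ for $L^q(0,T;X)$ and $C_w(X)$ for the weakly continuous maps $[0,T]\to X$. Generic positive constants are denoted by $c$ and $C$. Throughout, we assume the following.
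\begin{itemize}
\item $W=W_0+W_1$, where $W_0,W_1\in C^2(\R^{d\times d})$ and $W_0''$, $W_1'$, $W_1''$ are bounded. The function $W_0$ is convex, $W_0(0)=0$, $W_0'(0)=0$ and $W_0(A)\ge c|A|^2-C$.
\item $H\in L^2(W^{1,2})$.
\item $v_0\in L^2_{\dvr}$, $F_0\in L^2$ and $M_0\in W^{1,2}$ with $|M_0|=1$.
\end{itemize}
This covers the densities of \cite{KKS}, with $W_1$ constant. It also covers those of \cite{DKS}, with $W_0=\frac\chi2|\cdot|^2$ and without their convexity assumption. Energy, dissipation and power are
\begin{gather*}
\cE=\int_\Omega\tfrac12|v|^2+W_0(F)+\tfrac12|\nabla M|^2,\qquad\cD=\int_\Omega|\nabla v|^2+\kappa W_0''(F)\nabla F\cdot\nabla F+|\tau|^2,\\
\cP=\int_\Omega(\nabla H)^\top M\cdot v-g(M)\cdot\tau-W_1'(F)F^\top\cdot\nabla v.
\end{gather*}
If $|M|\le1$, Young's inequality gives
\begin{equation}\label{power}
|\cP|\le\tfrac12\cD+C(1+\|H\|_{1,2}^2+\cE).
\end{equation}

\begin{definition}\label{D:weak}
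Let $q_2=2$ and $q_3=8/5$. A triple $(v,F,M)$ with initial value $(v_0,F_0,M_0)$ is a \emph{weak solution} if the following holds.
\begin{itemize}
\item[(a)] $v\in C_w(L^2_{\dvr})\cap L^2(W^{1,2}_{0,\dvr})$, $F\in C_w(L^2)\cap L^2(W_0^{1,q_d})$, $M\in C_w(W^{1,2})$, $\partial_tM\in L^2(L^{3/2})$ and $|M|=1$.
\item[(b)] There is $\tau\in L^2(Q)$ such that, for a.e.\ $t$,
\begin{equation}\label{tension}
\int_\Omega\nabla M\cdot\nabla\theta=\int_\Omega(|\nabla M|^2M-\tau)\cdot\theta\qquad\text{for all }\theta\in W^{1,2}\cap L^\infty.
\end{equation}
\item[(c)] Equation \eqref{DG} holds in distributions, \eqref{LLG} holds a.e., and for all solenoidal $\phi\in C_c^\infty(Q)$,
\begin{equation}\label{weakNS}
\int_Q-v\cdot\partial_t\phi+(v\cdot\nabla)v\cdot\phi+(\nabla v+W'(F)F^\top)\cdot\nabla\phi+\tau\cdot(\phi\cdot\nabla)M-(\nabla H)^\top M\cdot\phi=0.
\end{equation}
\item[(d)] For $s=0$ and all $t\in[s,T]$,
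\begin{equation}\label{EI}
\cE(t)+\int_s^t\cD\le\cE(s)+\int_s^t\cP.
\end{equation}
\end{itemize}
A weak solution is \emph{admissible} if \eqref{EI} holds for all $0\le s\le t\le T$. It is \emph{regular on $[s,t]$} if $M\in L^2(s,t;W^{2,2}_n)$. It satisfies the \emph{stress form} if \eqref{weakNS} also holds with $-(\nabla M\odot\nabla M)\cdot\nabla\phi$ in place of $\tau\cdot(\phi\cdot\nabla)M$.
\end{definition}

Condition (b) contains the Neumann condition and says that $\Delta M=\tau-|\nabla M|^2M$ is an integrable function. It implies $\tau\cdot M=0$. Since $(\nabla M)^\top M=0$, the pointwise product $(\nabla M)^\top\Delta M$ equals $(\nabla M)^\top\tau\in L^2(L^1)$. Thus \eqref{weakNS} is the weak form of \eqref{NS}.

\begin{theorem}[Existence for large data]\label{T:ex}
Let $d\in\{2,3\}$ and $T>0$. For all data as above there exists a weak solution. If $d=3$, it can be chosen such that, for a.e.\ $t$, $M(t)\in W^{2,2}_{\mathrm{loc}}(\Omega\setminus\Sigma_t)$ with a relatively closed set $\Sigma_t$ of finite one-dimensional Hausdorff measure.
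\end{theorem}

In the plane we obtain more.

\begin{theorem}[Uniqueness and regularity in two dimensions]\label{T:2d}
Let $d=2$.
\begin{itemize}
\item[(i)] Every weak solution has $M(t)\in W^{2,2}_n$ for a.e.\ $t$ and satisfies the stress form.
\item[(ii)] There is exactly one admissible weak solution. There is a finite set $S\subset(0,T]$ such that this solution is regular on $[s,t]$ whenever $S\cap(s,t]=\emptyset$, and $\cE(t)\le\cE(t-)-2\pi$ for $t\in S$.
\item[(iii)] Let $W_1$ be constant, $H\in C([0,T];L^2)$, $\partial_tH\in L^1(Q)$ and
\begin{equation}\label{small}
\cE(0)+\tfrac\alpha2\|M_0\cdot e_3\|_2^2+2\|H\|_{L^\infty(L^1)}+\|\partial_tH\|_{L^1(Q)}<2\pi.
\end{equation}
Then there is only one weak solution, and it is regular on $[0,T]$.
\end{itemize}
\end{theorem}

With $\alpha=1$ and the normalization $W(0)=0$, the left-hand side of \eqref{small} is the quantity required to be small in \cite[Theorem 2.3]{KKS}. The last two results concern the notion of solution in three dimensions.

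\begin{theorem}[Weak-strong uniqueness]\label{T:ws}
Let $d=3$, $W_0=\frac\chi2|\cdot|^2$ and $H\in C^1(\overline Q)$. If \eqref{NS}--\eqref{LLG}, \eqref{BC} has a solution of class $C^2(\overline Q)$, then every weak solution with the same data coincides with it.
\end{theorem}

\begin{proposition}\label{P:example}
Let $\Omega$ be the unit ball of $\R^3$, $\alpha=0$ and $H=0$. There are steady weak solutions $(0,0,M_k)$ satisfying the stress form such that $M_k\rightharpoonup M$ in $W^{1,2}$, where $(0,0,M)$ is a weak solution that does not satisfy the stress form.
\end{proposition}

The phenomenon behind Proposition~\ref{P:example} is due to Ding, Li and Li \cite{DLL}: weak limits of stationary harmonic maps need not be stationary. We include a short construction for completeness.

\section{Proof of Theorem \ref{T:ex}}\label{S:ex}

For $\eps\in(0,1)$ put
\[
e_\eps(M)=\tfrac12|\nabla M|^2+\tfrac1{4\eps^2}(1-|M|^2)^2,\qquad\tau_\eps(M)=\Delta M+\eps^{-2}(1-|M|^2)M.
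\]
Let $\cE_\eps$ be the energy with $e_\eps(M)$ in place of $\frac12|\nabla M|^2$. The following proposition, proved in Section~\ref{S:key}, is the main new ingredient.

\begin{proposition}\label{P:key}
Let $U\subset\R^d$, $d\in\{2,3\}$, be bounded and open, and let $\eps_n\to0$. Let $v_n\in L^2(L^6(U))$ and $M_n\in L^2(W^{2,2}(U))\cap W^{1,1}(0,T;L^1(U))$ with $|M_n|\le1$. Set $e_n=e_{\eps_n}(M_n)$, $\tau_n=\tau_{\eps_n}(M_n)$ and
\[
D_n=1+\|v_n\|_6^2+\|\tau_n\|_2^2+\|\partial_tM_n+(v_n\cdot\nabla)M_n\|_2^2.
\]
Assume that $\|e_n\|_{L^\infty(L^1)}+\int_0^TD_n\le E$ and that $\nabla M_n\to\nabla M$ in measure. Then for every solenoidal $\phi\in C_c^\infty((0,T)\times U)$ there are solenoidal Lipschitz fields $\phi_n$, compactly supported in $(0,T)\times U$, such that
\begin{gather}
\|\phi_n-\phi\|_{L^\infty(W^{1,2})}+\|\partial_t(\phi_n-\phi)\|_{L^\infty(L^{6/5})}\to0,\label{key1}\\
(\phi_n\cdot\nabla)M_n\to(\phi\cdot\nabla)M\quad\text{strongly in }L^2((0,T)\times U).\label{key2}
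\end{gather}
\end{proposition}

\step{Step 1: Galerkin approximation.}
Fix $\eps$ and $k$. Let $\Pi_k$ be the $L^2$-projection onto the first $k$ eigenfunctions of the Neumann Laplacian. We look for $M$ in the range of $\Pi_k$ and $v$ in the span of the first $k$ Stokes eigenfunctions, starting from the projected data. With $m=M/\max\{1,|M|\}$ and $\tau=\Pi_k\tau_\eps(M)$, we require
\[
\partial_tM=\Pi_k\big(-(v\cdot\nabla)M+\tau-\beta m\times\tau+g(m)\big)
\]
and the projection of \eqref{NS} with the magnetic forces $-(\nabla M)^\top\tau+(\nabla H)^\top m$. The function $F\in L^2(W_0^{1,2})\cap W^{1,2}(0,T;W^{-1,2})$ is the exact solution of the linear problem \eqref{DG} with datum $F_0$. By the $L^2$ estimate for \eqref{DG}, $F\in C([0,t];L^2)$ is a locally Lipschitz function of $v|_{[0,t]}$. Hence Picard iteration gives a local solution.

Testing the three equations with $v$, $W_0'(F)$ and $-\tau$ yields $\cE_\eps'+\cD=\cP$, with $m$ in place of $M$ in $\cP$. Moreover, $\cE_\eps(0)\to\cE(0)$ as $k\to\infty$. By \eqref{power} and Gronwall's lemma the solution is global, and for $k\ge k(\eps)$,
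\begin{equation}\label{apriori}
\sup_{[0,T]}\cE_\eps+\int_0^T\cD\le C
\end{equation}
with $C$ independent of $k$ and $\eps$.

\step{Step 2: Further uniform bounds.}
Since $W_0''$ is bounded and positive semidefinite, $|\nabla W_0'(F)|^2\le CW_0''(F)\nabla F\cdot\nabla F$. So $W_0'(F)$ is bounded in $L^\infty(L^2)\cap L^2(W_0^{1,2})$. Convexity gives $W_0'(A)\cdot A\ge W_0(A)$, and hence $|A|\le C(1+|W_0'(A)|)$. Therefore $F$ is bounded in $L^\infty(L^2)\cap L^2(L^6)\subset L^{10/3}(Q)$, and in $L^4(Q)$ if $d=2$. In particular, $W'(F)F^\top$ is bounded in $L^{4/3}(L^2)$.

If $d=2$, testing \eqref{DG} with $F$ now bounds $\nabla F$ in $L^2(Q)$. If $d=3$, we test with $(1+|F|^2)^{-1/4}F$ and find
\[
\int_Q(1+|F|^2)^{-1/4}|\nabla F|^2\le C+C\int_Q|\nabla v||F|^{3/2}\le C.
\]
As $(1+|F|^2)^{1/8}$ is bounded in $L^\infty(L^8)$, this bounds $\nabla F$ in $L^2(L^{8/5})$.

The equations then bound $\partial_tv$ in $L^{4/3}((W^{2,2}\cap W^{1,2}_{0,\dvr})^*)$, $\partial_tF$ in $L^2(W^{-3,2})$ and $\partial_tM$ in $L^2((W^{1,2})^*)$. By the theorems of Aubin--Lions and Arzel\`a--Ascoli, any sequence with these bounds has a subsequence along which
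\begin{equation}\label{conv}
\begin{gathered}
v,F,M\text{ converge strongly in }L^2(Q),\qquad\nabla v,\nabla F,\nabla M,\tau\text{ converge weakly},\\
(v,F,M)(t)\text{ converges weakly in }L^2\times L^2\times W^{1,2}\text{ for every }t.
\end{gathered}
\end{equation}
The limit is weakly continuous in time. These convergences suffice for $\int_0^t\cP$ and for every term of the equations except $(\nabla M)^\top\tau$. The energy and $\int_0^t\cD$ are lower semicontinuous. For the term with $\nabla F$ this holds because $W_0''(F)^{1/2}$ converges boundedly and in measure.

\step{Step 3: The limit $k\to\infty$.}
For fixed $\eps$, the cubic term in $\tau_\eps(M)$ is bounded in $L^\infty(L^2)$. So $M$ is bounded in $L^2(W^{2,2}_n)$, and $\nabla M$ converges strongly in $L^2(Q)$. We can therefore pass to the limit in all terms, and $\tau=\tau_\eps(M)$ in the limit. Since $m\times\tau$ and $g(m)$ are orthogonal to $M$,
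\[
(\partial_t+v\cdot\nabla-\Delta)|M|^2=-2|\nabla M|^2+2\eps^{-2}(1-|M|^2)|M|^2.
\]
Testing with $\min\{(|M|^2-1)^+,1\}$ shows that $|M|\le1$, so $m=M$. We have obtained a solution of (c) and (d) in Definition~\ref{D:weak}, with $\tau_\eps(M)$ and $\cE_\eps$ in place of $\tau$ and $\cE$. It satisfies the bounds of Steps 1 and 2, and \eqref{LLG} bounds $\partial_tM$ in $L^2(L^{3/2})$.

\step{Step 4: The limit $\eps\to0$ in the magnetization.}
Take $\eps_n\to0$ such that the solutions $(v_n,F_n,M_n)$ and $\tau_n$ from Step 3 converge as in \eqref{conv} to $(v,F,M)$ and $\tau$. By \eqref{apriori}, $|M|=1$. Hence (a), (d), \eqref{DG} and \eqref{LLG} hold. Multiplying \eqref{LLG} by $M$ gives $\tau\cdot M=0$. As in \cite{AS}, we pass to the limit in
\[
\int_Q\sum_i(M_n\times\partial_iM_n)\cdot\partial_i\theta=-\int_Q(M_n\times\tau_n)\cdot\theta,\qquad\theta\in L^2(W^{1,2}).
\]
Replacing $\theta$ by $M\times\theta$ in the limit identity, with $\theta$ bounded, we obtain (b).

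Next we show that $\nabla M_n\to\nabla M$ in measure, following \cite{BM}. Let $w_n=1-|M_n|^2$. Testing the definition of $\tau_n$ with $M_n$ bounds $\eps_n^{-2}w_n|M_n|^2$ in $L^1(Q)$. Since $w_n=w_n|M_n|^2+w_n^2$, both $\eps_n^{-2}w_n$ and $\Delta M_n$ are bounded in $L^1(Q)$. Let $z_n$ be the componentwise truncation of $M_n-M$ at height $\sigma$. Then $z_n\rightharpoonup0$ in $L^2(W^{1,2})$ and
\[
\int_Q|\nabla z_n|^2=-\int_Q\Delta M_n\cdot z_n-\int_Q\nabla M\cdot\nabla z_n\le C\sigma+o(1).
\]
Outside a set of vanishing measure, $\nabla z_n=\nabla(M_n-M)$. As $\sigma>0$ is arbitrary, the claim follows.

\step{Step 5: The momentum equation.}
The assumptions of Proposition~\ref{P:key} hold with $U=\Omega$. Given $\phi$, we use $\phi_n$ as a test function in \eqref{weakNS} for the $n$-th solution, which is allowed by mollification. By \eqref{key2},
\[
\int_Q\tau_n\cdot(\phi_n\cdot\nabla)M_n\to\int_Q\tau\cdot(\phi\cdot\nabla)M.
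\]
In the other terms, \eqref{key1} allows us to replace $\phi_n$ by $\phi$. Indeed, $v_n$ is bounded in $L^2(L^6)$, the terms $(v_n\cdot\nabla)v_n$ and $(\nabla H)^\top M_n$ are bounded in $L^1(L^{3/2})$, and $\nabla v_n+W'(F_n)F_n^\top$ is bounded in $L^1(L^2)$. Now \eqref{conv} gives \eqref{weakNS}.

\step{Step 6: Partial regularity for $d=3$.}
By Fatou's lemma, for a.e.\ $t$ there is a subsequence along which $\|\tau_n(t)\|_2$ is bounded and $e_n(t)$ converges weakly-$*$ to a finite measure $\nu$. If $\overline{B_{2R}(x)}\subset\Omega$ has $\nu$-measure at most $\sigma R$, then Lemma~\ref{L:mono} and lower semicontinuity give
\[
\frac1r\int_{B_r(y)}|\nabla M(t)|^2\le4\sigma+C(t)R\qquad\text{for }y\in B_R(x),\ r\le R.
\]
For a small absolute constant $\sigma$ and small $R$, Lemma~\ref{L:Sharp} shows that $M(t)$ is of class $W^{2,2}$ near $x$. So at every point of the relatively closed set $\Sigma_t$ where this regularity fails, $\liminf_{r\to0}\nu(B_r(x))/r\ge\sigma/2$. By Vitali's covering lemma, $\mathcal H^1(\Sigma_t)\le C\nu(\Omega)$. \hfill$\Box$

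\section{Proof of Proposition \ref{P:key}}\label{S:key}

It suffices to treat $d=3$. If $d=2$, extend $v_n$ and $M_n$ to $U\times(0,1)$ independently of $x_3$. Apply the result to $(\zeta(x_3)\phi,0)$, where $\zeta\in C_c^\infty(0,1)$ has integral one, and integrate the first two components of the resulting fields over $x_3$.

Our basic operation is convolution with a truncated fundamental solution of the Stokes system. This kernel is solenoidal and, away from the truncation, positive definite at each point. For $A>0$, let $\mathfrak M_A$ be the convex set of all $\mu\in L^1(\R^3)$ with $\|\mu\|_1\le A$ and $\int_{B_s(x)}|\mu|\le As$ for all balls.

\begin{lemma}\label{L:kernel}
Let $A>0$ and $0<r<R$ with $L=\log(R/r)\ge1$. There is a smooth matrix-valued kernel $\cK$, supported in $\overline{B_R}+\overline{B_R}=\overline{B_{2R}}$, with the following properties. For $\mu\in\mathfrak M_A$ and $f\in L^\infty(\R^3)^3$, the field $\psi=\cK*(\mu f)$ is solenoidal and
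\begin{equation}\label{k1}
\|\psi\|_\infty\le\|f\|_\infty,\qquad R^{-2}\|\psi\|_1+Lr\|\nabla\psi\|_\infty+L^{1/2}\|\nabla\psi\|_2\le C\|f\|_\infty.
\end{equation}
If $\mu\ge0$, $|f|\le2$ and $|\nabla f|\le1/R$, then
\begin{equation}\label{k2}
|f-\psi|\le|f|+C/L\quad\text{in }\R^3.
\end{equation}
If, in addition, $\int_{B_s(x)}\mu\ge as$ for all $s\in[r,R]$, where $aL\ge2A$, then
\begin{equation}\label{k3}
|f(x)-\psi(x)|\le(1-c_1a/A)|f(x)|+C/L.
\end{equation}
The constants $C$ and $c_1\in(0,1)$ are absolute.
\end{lemma}

\begin{proof}
Choose a smooth function $\Psi$ supported in $\{r/2\le|x|\le2R\}$, with $\Psi(x)=|x|$ for $r\le|x|\le R$ and $|\nabla^k\Psi|\le C|x|^{1-k}$ for $k\le3$. The columns of $\cK_0=(\Delta\Psi)I-\nabla^2\Psi$ are solenoidal. We have $|\cK_0|\le C(r+|x|)^{-1}$, $|\nabla\cK_0|\le C(r+|x|)^{-2}$ and
\[
\cK_0(x)=\frac I{|x|}+\frac{x\otimes x}{|x|^3}\ge\frac I{|x|}\qquad\text{for }r\le|x|\le R.
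\]
Summation over dyadic shells gives $|\cK_0|*|\mu|\le C_0AL$ with an absolute constant $C_0\ge1$, and $|\nabla\cK_0|*|\mu|\le CA/r$. Also $\|\cK_0\|_1\le CR^2$. Moreover,
\[
\int_{\R^3}|\nabla\cK_0(x-y)||\nabla\cK_0(x-z)|\,dx\le\frac{C}{r+|y-z|},
\]
and this integral vanishes for $|y-z|>4R$. Integrating against $|\mu(y)||\mu(z)|$ gives $\||\nabla\cK_0|*|\mu|\|_2^2\le CA^2L$. Hence $\cK=\cK_0/(C_0AL)$ satisfies \eqref{k1}.

Let $\mu\ge0$. The symmetric matrix $P(x)=\int_{r\le|x-y|\le R}\cK(x-y)\mu(y)\,dy$ satisfies $0\le P(x)\le I$. The shells $r/2\le|x-y|\le r$ and $R\le|x-y|\le2R$ contribute at most $C/L$ to $\psi(x)$. Furthermore, $\int|\cK(x-y)||x-y|\mu(y)\,dy\le CR/L$. Thus $|\psi-Pf|\le C/L$, which proves \eqref{k2}. Finally, with $m(s)=\int_{B_s(x)}\mu$,
\[
\int_{r\le|x-y|\le R}\frac{\mu(y)}{|x-y|}\,dy=\frac{m(R)}R-\frac{m(r)}r+\int_r^R\frac{m(s)}{s^2}\,ds\ge aL-A\ge\frac{aL}2.
\]
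So $P(x)\ge\frac{a}{2C_0A}I$, and \eqref{k3} follows.
\end{proof}

We turn to the proposition and mostly omit the index $n$. We may assume that $|\phi|\le1$ and that $\phi$ is supported in $I_0\times U_0$, with compact sets $I_0\subset(0,T)$ and $U_0\subset U$. Fix $r_*\in(0,1)$ with $4r_*<\operatorname{dist}(U_0,\partial U)$. Let $U_1$ and $U_2$ be the closed neighbourhoods of $U_0$ of radii $r_*$ and $2r_*$.

Given $\delta\in(0,\frac12)$, we choose parameters $\Lambda,\eta,\gamma,r_0$ in this order, all independently of $n$. We put $\rho_0=r_0^2$ and take $n$ so large that $\eps\le\rho_0$.

\step{Step 1: Good times and core points.}
Let $\Theta(t,x,r)=r^{-1}\int_{B_r(x)}e(t)$. By Lemma~\ref{L:mono}, for a.e.\ $t$, all $x\in U_2$ and $0<r\le R\le r_*$,
\begin{equation}\label{mono}
\Theta(t,x,r)\le2\Theta(t,x,R)+4RD(t),\qquad\Theta(t,x,r)\le CD(t).
\end{equation}
Extend $D$ by zero. Let $\cT$ be the set of $t\in(0,T)$ with $M(t)\in W^{2,2}$, $D(t)\le\Lambda$ and $\fint_{t-h}^{t+h}D\le\Lambda$ for all $h>0$. By the maximal theorem, $|(0,T)\setminus\cT|\le CE/\Lambda$. We fix $\Lambda$ such that
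\begin{equation}\label{badtimes}
\int_{(0,T)\setminus\cT}\|\nabla M_n\|_2^2\le\delta\qquad\text{for all }n.
\end{equation}
In Steps 1--4 the constants $c,C$ may depend on $\Lambda$, but not on $\eta,\gamma,r_0,n$.

Write $w=1-|M|^2$ and $M_{x,\rho}=\fint_{B_\rho(x)}M$, and define
\[
\osc(t,x,\rho)=\fint_{B_\rho(x)}|M-M_{x,\rho}|+\min\{1,\rho/\eps\}\fint_{B_\rho(x)}w.
\]
The Poincar\'e and H\"older inequalities give
\begin{equation}\label{osc}
\osc(t,x,\rho)^2\le C\Theta(t,x,\rho).
\end{equation}
We call $(t,x)\in(\cT\cap I_0)\times U_1$ a \emph{core point of size $\rho$} if $\rho\le\rho_0$ and $\osc(t,x,\rho)\ge\eta$.

For $t\in\cT$ and $x\in U_1$, the Laplacian of $y\mapsto M(t,x+\eps y)$ is bounded in $L^2(B_2)$ by $C+\eps^{1/2}\|\tau\|_2\le C$. Interior $W^{2,2}$ estimates and the Sobolev embedding yield
\begin{equation}\label{holder}
|M(t,y)-M(t,x)|\le C(|y-x|/\eps)^{1/2}\qquad\text{for }|y-x|\le\eps.
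\end{equation}
In particular, the size of a core point is at least $c\eta^2\eps$.

\step{Step 2: Little energy concentrates outside the core points.}
Fix $t\in\cT\cap I_0$, and let $Z$ be the set of $x\in U_1$ such that $(t,x)$ is not a core point of any size. We claim that, for small $\eta$ and all $\lambda>0$,
\begin{equation}\label{neck}
\int_{Z\cap\{|\nabla M|>\lambda\}}|\nabla M|^2\le C\eta^{1/7}+C\rho_0^{-2}\lambda^{-2}.
\end{equation}
The argument is a pointwise variant of the neck estimate of Lin and Rivi\`ere \cite{LR}. It uses the maximal function bound from \cite{CLMS}. With $J_i=M\times\partial_iM$ we have
\begin{equation}\label{split}
|M|^2|\nabla M|^2=|J|^2+\tfrac14|\nabla w|^2.
\end{equation}

We first treat $w$. By \eqref{holder}, $w\ge w(x)/2$ on a ball of radius $c\eps w(x)^2$ around $x$. So $\osc(t,x,\eps)\ge cw(x)^7$, and hence $w<\sigma:=C\eta^{1/7}$ on $Z$. We may assume $\sigma\le\frac12$. The definition of $\tau$ gives $-\Delta w\le2|\nabla M|^2+2|\tau|$. We test this with $\min\{w,\sigma\}$ times a fixed cutoff function equal to one on $U_1$, and obtain
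\begin{equation}\label{modulus}
\int_Z|\nabla w|^2\le C\sigma.
\end{equation}

We now treat $J$. Let $\zeta\in C_c^\infty(B_1)$ be radial with integral one, and write $\zeta_s=s^{-3}\zeta(\cdot/s)$. There is $\xi\in C_c^\infty(B_1)$ with $\nabla\xi(y)=-y\zeta(y)$, so that $\partial_s\zeta_s=s\Delta(\xi_s)$. Since $\sum_i\partial_iJ_i=M\times\tau$,
\[
\Delta J_k=\partial_k(M\times\tau)+\sum_i\partial_i(\partial_iJ_k-\partial_kJ_i).
\]
For fixed $x$ and $s$, the last sum does not change if $J$ is replaced by $(M-M_{x,s})\times\nabla M$, because the difference is a gradient. We move all derivatives onto $\xi_s$ and then use the H\"older and Sobolev--Poincar\'e inequalities with exponents $3$ and $3/2$. For $x\in U_1$ and $s\le r_*$ this gives
\[
|\partial_s(\zeta_s*J)(x)|\le C\fint_{B_s(x)}|\tau|+\frac Cs\fint_{B_s(x)}|M-M_{x,s}||\nabla M|\le Cm^*(x),
\]
where $m^*=\mathcal M|\tau|+(\mathcal M|\nabla M|^{3/2})^{4/3}$. Here $\mathcal M$ is the Hardy--Littlewood maximal operator, applied to the extensions by zero. As $\mathcal M$ is bounded on $L^2$ and on $L^{4/3}$, we have $\int_Um^*\le C$.

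For $x\in Z$ and $\rho\le\rho_0$, the bounds $\osc<\eta$, $|M|\le1$ and \eqref{mono} give
\[
|(\zeta_\rho*J)(x)|\le C\fint_{B_\rho(x)}|M-M_{x,\rho}|\big(|\nabla M|+\rho^{-1}\big)\le C\eta^{1/2}\rho^{-1}.
\]
Thus $|J(x)|\le C(\eta^{1/2}\rho^{-1}+\rho\,m^*(x))$ for a.e.\ $x\in Z$ and all $\rho\le\rho_0$. The choice $\rho=\min\{\rho_0,\eta^{1/4}m^*(x)^{-1/2}\}$ yields
\[
|J|^2\le C\eta^{1/2}m^*+C\rho_0^{-2}\qquad\text{a.e.\ in }Z.
\]
Together with \eqref{split}, \eqref{modulus} and $|\{|\nabla M|>\lambda\}|\le C\lambda^{-2}$, this proves \eqref{neck}. We fix $\eta$ such that the first term on the right of \eqref{neck} is at most $\delta$.

\step{Step 3: Core points persist in time.}
Let $\tilde e(t,x)=e(t,x)$ if $x\in U_2$ and $D(t)\le2\Lambda$, and $\tilde e=0$ otherwise. By \eqref{mono}, $\tilde e(t)\in\mathfrak M_A$ for a constant $A=C$. For $t\in I_0$ and small $h>0$ put $\mu_h(t)=\fint_{t-h}^{t+h}\tilde e(t')\,dt'$. Then
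\begin{equation}\label{mu}
\mu_h(t)\in\mathfrak M_A,\qquad h\,\partial_t\mu_h(t)=\tfrac12\big(\tilde e(t+h)-\tilde e(t-h)\big)\in\mathfrak M_A.
\end{equation}
We claim that there are $c_0>0$ and $a=c\eta^2\le A$ such that, if $r_0$ is small and $(t,x)$ is a core point of size $\rho$, then
\begin{equation}\label{lower}
\int_{B_s(x)}\mu_h(t)\ge as\qquad\text{for }\rho\le s\le r_0,\quad h\le c_0\eta\rho^{3/2}.
\end{equation}
Indeed, H\"older's inequality and \eqref{mono} give, at almost every time,
\[
\fint_{B_\rho(x)}|\partial_tM|\le C\rho^{-3/2}D^{1/2}+C\rho^{-2}\|v\|_6\|\nabla M\|_{L^2(B_\rho(x))}\le C\rho^{-3/2}D.
\]
Since $t\in\cT$, it follows for $|t'-t|\le h$ and small $c_0$ that
\[
|\osc(t',x,\rho)-\osc(t,x,\rho)|\le4\fint_{B_\rho(x)}|M(t')-M(t)|\le C\rho^{-3/2}h\le\eta/2.
\]
By \eqref{osc}, $\Theta(t',x,\rho)\ge c\eta^2$. By Chebyshev's inequality, $D(t')\le2\Lambda$ on at least half of $(t-h,t+h)$. For these $t'$, \eqref{mono} gives $\Theta(t',x,s)\ge c\eta^2/2-4\Lambda r_0\ge c\eta^2/4$. This proves \eqref{lower}. Note that the time $\rho^{3/2}$ is much longer than the parabolic time $\rho^2$.

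\step{Step 4: The iteration.}
Choose an integer $k_0$ with $(1-c_1a/A)^{k_0}\le\delta$, and then $\gamma\in(1,1.01]$ with $\gamma^{k_0}\le20/19$. Set
\[
r_j=r_0^{\gamma^j},\qquad h_j=r_j^{8/5},\qquad L_j=\log\frac{r_{j-1}}{r_j}=(\gamma-1)\gamma^{j-1}\log\frac1{r_0}.
\]
Both $\sum_{j\ge1}L_j^{-1/2}$ and $\sum_{j\ge0}r_j^{1/20}$ tend to zero with $r_0$. All estimates in this step are understood for sufficiently small $r_0$. In particular, $aL_j\ge2A$, $4h_j\le h_{j-1}$ and $2\sum r_j\le r_*$.

Let $\cK_j$ be the kernel of Lemma~\ref{L:kernel} for $r=r_j$ and $R=r_{j-1}$. With convolution in space, define
\[
\phi^0=\phi,\qquad\psi^j=\cK_j*(\mu_{h_j}\phi^{j-1}),\qquad\phi^j=\phi^{j-1}-\psi^j.
\]
These fields are Lipschitz, solenoidal and supported in $I_0\times U_1$. We show by induction that
\begin{equation}\label{ind}
|\phi^j|\le1+C\sum_{i=1}^jL_i^{-1}\le2,\qquad|\nabla\phi^j|\le\frac1{r_j},\qquad|\partial_t\phi^j|\le\frac4{h_j}.
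\end{equation}
This is clear for $j=0$. Assume it for $j-1$. The first bound follows from \eqref{k2}. By \eqref{k1}, $|\nabla\phi^j|\le(e^{-L_j}+C/L_j)/r_j\le1/r_j$. The product rule, \eqref{k1} and \eqref{mu} give
\[
\|\partial_t\psi^j\|_\infty\le\frac4{h_{j-1}}+\frac2{h_j}\le\frac3{h_j},\qquad\|\partial_t\psi^j\|_1\le\frac{Cr_{j-1}^2}{h_j}.
\]
This proves the third bound in \eqref{ind}. By interpolation it also yields
\[
\|\partial_t\psi^j\|_{6/5}\le Cr_{j-1}^{5/3-8\gamma/5}\le Cr_{j-1}^{1/20}.
\]
Moreover, $\|\psi^j\|_{1,2}\le CL_j^{-1/2}$ by \eqref{k1} and Poincar\'e's inequality.

Choose $j_n$ such that $r_{j_n}$ is smaller than the lower bound $c\eta^2\eps_n$ for the size of a core point, and put $\phi_n=\phi^{j_n}$. Summing over $j$, we obtain $|\phi_n|\le2$ and
\begin{equation}\label{close}
\|\phi_n-\phi\|_{L^\infty(W^{1,2})}+\|\partial_t(\phi_n-\phi)\|_{L^\infty(L^{6/5})}\le\delta.
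\end{equation}

Now let $(t,x)$ be a core point of size $\rho$, and put $X=\log\rho/\log r_0\ge2$. By the choice of $\gamma$, at least $k_0$ indices $j\ge1$ satisfy $\frac{19}{20}X\le\gamma^j\le X$, that is, $\rho\le r_j\le\rho^{19/20}$. For these indices $j\le j_n$ and $h_j\le\rho^{38/25}\le c_0\eta\rho^{3/2}$. By \eqref{lower}, the contraction \eqref{k3} applies at $(t,x)$ for each of them. For all other indices we use \eqref{k2}. Therefore
\begin{equation}\label{core}
|\phi_n(t,x)|\le(1-c_1a/A)^{k_0}+C\sum_jL_j^{-1}\le2\delta\qquad\text{at every core point.}
\end{equation}

\step{Step 5: Conclusion.}
We restore the index $n$, so that $M$ again denotes the limit. By Fatou's lemma, $\nabla M\in L^2$. By \eqref{badtimes}, \eqref{neck} and \eqref{core}, if $\lambda$ is large enough, then for all large $n$
\[
\iint_{\{|\nabla M_n|>\lambda\}}|\phi_n|^2\big(|\nabla M_n|^2+|\nabla M|^2\big)\le C'\delta,
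\]
where $C'$ depends only on $E$ and $T$. On the complementary set, $\nabla M_n-\nabla M$ tends to zero in $L^2$ by dominated convergence. Finally, by \eqref{close},
\[
\iint|\phi_n-\phi|^2|\nabla M|^2\le T\delta+9\iint_{\{|\nabla M|^2>1/\delta\}}|\nabla M|^2.
\]
Hence $\limsup_n\|(\phi_n\cdot\nabla)M_n-(\phi\cdot\nabla)M\|_{L^2}$ tends to zero with $\delta$. Letting $\delta=\delta_n\to0$ slowly enough proves \eqref{key1} and \eqref{key2}. \hfill$\Box$

\section{Proof of Theorem \ref{T:2d}}\label{S:2d}

We follow the scheme developed for the harmonic map flow by Struwe \cite{Struwe}, Freire \cite{Freire} and Rupflin \cite{Rupflin}. As in \cite{LTX,DKS}, the difference of two solutions is estimated below the energy level, and as in \cite{DKS} we conclude by Osgood's lemma.

\step{Step 1: Proof of (i).}
Fix $t$ such that \eqref{tension} holds with $\tau(t)\in L^2$. Lemma~\ref{L:Sharp} applies on all small interior discs. Near a boundary point, map $\Omega$ conformally, and smoothly up to the boundary, onto a half-disc. This preserves \eqref{tension}, up to a bounded factor in $\tau$. After even reflection, Lemma~\ref{L:Sharp} applies again. So $M(t)\in W^{2,2}(\Omega)$, and \eqref{tension} gives the Neumann condition. The stress form follows from \eqref{stress}.

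\step{Step 2: Regular solutions.}
On an interval of regularity, $v$, $F$ and $\nabla M$ lie in $L^4(L^4)$ by \eqref{Lad}. Hence
\[
\partial_tv\in L^2((W^{1,2}_{0,\dvr})^*),\qquad\partial_tF\in L^2(W^{-1,2})+L^{4/3}(L^{4/3}),\qquad\partial_tM\in L^2(L^2).
\]
By mollification in time we may test with $v$, $W_0'(F)$ and $-\tau$; compare \cite[Lemma 4.1]{KKS}. Thus \eqref{EI} is an equality on such an interval. Also, $M$ is continuous there with values in $W^{1,2}$.

Consider two regular solutions with the same data, and let $(u,G,N)=(v^1-v^2,F^1-F^2,M^1-M^2)$. Let $w$ solve the Stokes problem with right-hand side $u$, and let $-\Delta Z=G$, both with zero boundary values. Put
\begin{gather*}
X^2=|\nabla w|^2+|\nabla Z|^2+|N|^2,\qquad Y^2=|u|^2+|G|^2+|N|^2+|\nabla N|^2,\\
a=1+|H|^{1/2}+\sum_{i=1}^2\big(|v^i|+|F^i|+|\nabla M^i|\big),\qquad b=\|\nabla v^2\|_2+\|\nabla F^1\|_2+\|\nabla H\|_2,
\end{gather*}
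and $y=\|X\|_2^2$, $z=\|Y\|_2^2$. Then $\|a\|_4^4+b^2$ is integrable in time. Elliptic regularity and \eqref{Lad} give $\|X\|_4^4\le Cyz$.

We test the differences of the equations with $w$, $Z$ and $N$, using the stress form. The differences of $v\otimes v$, $W'(F)F^\top$, $\nabla M\odot\nabla M$ and $v\otimes F$ are bounded by $CaY$. The term with $\nabla H$ is at most $Cb\|N\|_4\|w\|_4$. An integration by parts gives
\[
\Big|\int_\Omega(\nabla uF^1+\nabla v^2G)\cdot Z\Big|\le C\int_\Omega aXY+Cbz^{1/2}\|Z\|_\infty.
\]
Since $M\times\tau=\dvr(M\times\nabla M)$, the gyromagnetic term contributes $\beta\int_\Omega(N\times\nabla M^2)\cdot\nabla N$. This and the remaining terms of \eqref{LLG} are bounded by $C\int_\Omega(aXY+a^2X^2)$. Altogether,
\[
y'+cz\le C\|a\|_4\,y^{1/4}z^{3/4}+C\|a\|_4^2\,y^{1/2}z^{1/2}+Cbz^{1/2}\big(y^{1/2}+\|Z\|_\infty\big).
\]
As $\|G\|_2$ is bounded, \eqref{BG} gives $\|Z\|_\infty^2\le Cy\log(e+1/y)$. By Young's inequality,
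\[
y'\le C(\|a\|_4^4+b^2)\,y\log(e+1/y).
\]
Since $y(0)=0$, Osgood's lemma gives $y=0$. So regular solutions are unique.

\step{Step 3: Proof of (ii).}
Take any weak solution. By \eqref{EI}, $\limsup_{t\to0}\cE(t)\le\cE(0)$. Each of the three parts of $\cE$ is weakly lower semicontinuous, so $\nabla M(t)\to\nabla M_0$ in $L^2$. By (i) and Lemma~\ref{L:coercive}, the solution is regular on some interval $[0,t]$ with $t>0$. An admissible solution is therefore regular on an interval to the right of every $s<T$. Suppose that two admissible solutions agree on $[0,s]$, with $s$ maximal. Then Step 2 forces $s=T$, which proves uniqueness.

For existence, start with a weak solution from Theorem~\ref{T:ex}. Let $T_1$ be the supremum of all $t$ such that it is regular on $[0,t]$. If it is regular on $[0,T_1]$, then the energy equality on $[0,T_1]$ and (d) give \eqref{EI} with $s=T_1$. The preceding argument then shows that $T_1=T$, and we are done.

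Otherwise, Lemma~\ref{L:coercive} gives $t_k<T_1$ and points $x_k$, which we may assume to converge to some $x$, with
\begin{equation}\label{conc}
\frac12\int_{\Omega\cap B_{1/k}(x_k)}|\nabla M(t_k)|^2>2\pi-\frac1k.
\end{equation}
Since $M\in C([0,T_1);W^{1,2})$, we have $t_k\to T_1$. Lower semicontinuity outside small discs around $x$ gives $\cE(T_1)\le\cE(T_1-)-2\pi$. If $T_1<T$, we restart from $(v,F,M)(T_1)$ and repeat. After $m$ such steps, the concatenated solution satisfies \eqref{EI} for $s=0$ with the additional term $2\pi m$ on the left. By \eqref{power} and Gronwall's lemma, $m$ is bounded. The process thus ends with an admissible solution having the stated properties.

\step{Step 4: Proof of (iii).}
Take any weak solution and define $T_1$ as above. On $[0,T_1)$, we subtract \eqref{LLG} tested with $H_\res$ from the energy equality. This gives
\[
\frac{d}{dt}\Big(\cE+\int_\Omega\tfrac\alpha2(M\cdot e_3)^2-M\cdot H\Big)\le-\|M\times(\tau+H_\res)\|_2^2-\int_\Omega M\cdot\partial_tH.
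\]
Hence $\frac12\|\nabla M(t)\|_2^2$ is bounded by the left-hand side of \eqref{small}. This excludes \eqref{conc}. So the solution is regular on $[0,T]$, and it is unique by Step 2. \hfill$\Box$

\section{Proof of Theorem \ref{T:ws} and Proposition \ref{P:example}}\label{S:ws}

\begin{proof}[Proof of Theorem \ref{T:ws}]
We mark the classical solution with a tilde and put $u=v-\tilde v$, $G=F-\tilde F$, $N=M-\tilde M$ and $\sigma=\tau-\tilde\tau$. Then
\[
R:=\tfrac12\big(\|u\|_2^2+\chi\|G\|_2^2+\|\nabla N\|_2^2\big)=\cE+\tilde\cE-\int_\Omega v\cdot\tilde v+\chi F\cdot\tilde F+\nabla M\cdot\nabla\tilde M.
\]
We use \eqref{EI} for $\cE$, the energy equality for $\tilde\cE$, and the equations for the mixed terms. Here $\tilde v$ may be used as a test function by density, because $\tilde v(t)\in W^{1,4}_{0,\dvr}\subset L^\infty$. For the last mixed term, \eqref{tension} and $|M|=|\tilde M|=1$ give
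\[
-\frac d{dt}\int_\Omega\nabla M\cdot\nabla\tilde M=\int_\Omega\tilde\tau\cdot\partial_tM+\tau\cdot\partial_t\tilde M+|\nabla\tilde M|^2N\cdot\partial_tM-|\nabla M|^2N\cdot\partial_t\tilde M.
\]
We insert \eqref{LLG} into the first two terms on the right. Collecting all terms, we find
\[
R(t)+\int_0^t\|\nabla u\|_2^2+\kappa\chi\|\nabla G\|_2^2+\|\sigma\|_2^2\le\int_0^t\int_\Omega I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=-(u\cdot\nabla)\tilde v\cdot u+(\nabla H)^\top N\cdot u-\big(W_1'(F)F^\top-W_1'(\tilde F)\tilde F^\top\big)\cdot\nabla u,\\
I_2&=\chi\big(\nabla\tilde vG\cdot G-\tilde FG^\top\cdot\nabla u-(u\cdot\nabla)\tilde F\cdot G\big),\\
I_3&=\sigma\cdot\big((\tilde v\cdot\nabla)N+\beta N\times\tilde\tau-g(M)+g(\tilde M)\big)-\tilde\tau\cdot(u\cdot\nabla)N,\\
I_4&=|\nabla\tilde M|^2N\cdot\partial_tN-\big(|\nabla N|^2+2\nabla N\cdot\nabla\tilde M\big)N\cdot\partial_t\tilde M.
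\end{align*}
Let $Y=|u|+|G|+|N|+|\nabla N|$. From \eqref{LLG} we have $|\partial_tN|\le|u||\nabla N|+C(Y+|\sigma|)$. Since $|N|\le2$, it follows that
\[
|N\cdot\partial_tN|+\sum_{i=1}^4|I_i|\le CY(Y+|\sigma|+|\nabla u|).
\]
Young's inequality and Gronwall's lemma, applied to $R+\frac12\|N\|_2^2$, finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:example}]
Let $\omega:\Sp\to\Sp$ be a rational map and $M(x)=\omega(x/|x|)$. Then $\frac12\|\nabla M\|_2^2=4\pi\deg\omega$, $(\nabla M)n=0$, and $M$ is harmonic away from the origin. Since a point has zero capacity, \eqref{tension} holds with $\tau=0$. So $(0,0,M)$ is a weak solution. For solenoidal $\phi\in C_c^\infty(\Omega)$, we use \eqref{stress} in $\Omega\setminus B_r$ and let $r\to0$. This gives
\[
\int_\Omega(\nabla M\odot\nabla M)\cdot\nabla\phi=\phi(0)\cdot b(\omega),\qquad b(\omega)=\frac12\int_{\Sp}|\nabla\omega|^2\,x.
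\]
Thus the stress form holds if and only if $b(\omega)=0$, which is the balancing condition of \cite{BCL}.

Let $z$ be a stereographic coordinate with $z=0$ at the south pole. For $a\ge0$ and $s>0$ let $\omega_{a,s}(z)=(sz)^2+a/(sz)$. The energy density is invariant under $z\mapsto e^{2\pi i/3}z$, so $b(\omega_{a,s})=m(a,s)e_3$ with a scalar $m(a,s)$, which is continuous in $s$. The degree is three for $a>0$ and two for $a=0$. As $a\to0$, $\omega_{a,s}\to\omega_{0,s}$ smoothly away from the south pole. Hence
\[
m(a,s)\to m(0,s)-4\pi\quad\text{as }a\to0,\text{ locally uniformly in }s.
\]
Moreover, $m(0,s)$ tends to $8\pi$ as $s\to0$ and to $-8\pi$ as $s\to\infty$. By the intermediate value theorem there are $a_k\downarrow0$ and $s_k\to s\in(0,\infty)$ with $m(a_k,s_k)=0$. The corresponding maps $M_k$ satisfy the stress form. Their weak limit corresponds to $\omega_{0,s}$, and $m(0,s)=4\pi\ne0$.
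\end{proof}

\appendix
\section{Useful inequalities}

The first lemma is a form of the almost monotonicity formula used in \cite{LW}.

\begin{lemma}\label{L:mono}
Let $B_R\subset\R^3$, $M\in W^{2,2}(B_R)$ and $\Theta(r)=r^{-1}\int_{B_r}e_\eps(M)$. Then
\[
\Theta(r)\le2\Theta(R)+4R\|\tau_\eps(M)\|_{L^2(B_R)}^2\qquad\text{for }0<r\le R.
\]
\end{lemma}

\begin{proof}
We have $\dvr(e_\eps I-\nabla M\odot\nabla M)=-(\nabla M)^\top\tau_\eps$. Multiply by $x$ and integrate over $B_r$. Since $3e_\eps-|\nabla M|^2\ge e_\eps$,
\[
r^2\Theta'(r)=r\int_{\partial B_r}e_\eps-\int_{B_r}e_\eps\ge-\int_{B_r}\tau_\eps\cdot(x\cdot\nabla)M\ge-r(2r\Theta)^{1/2}\|\tau_\eps\|_2.
\]
So $\Theta(r)^{1/2}+(2r)^{1/2}\|\tau_\eps\|_2$ is nondecreasing, which implies the claim.
\end{proof}

\begin{lemma}\label{L:Sharp}
Let $d\in\{2,3\}$. There is $\sigma_0>0$ with the following property. Let $B\subset\R^d$ be a ball and $M\in W^{1,2}(B;\Sp)$. Assume that $\tau=\Delta M+|\nabla M|^2M\in L^2(B)$ and that $r^{2-d}\int_{B\cap B_r(y)}|\nabla M|^2\le\sigma_0$ for all $y\in B$ and $r>0$. Then $M\in W^{2,2}_{\mathrm{loc}}(B)$.
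\end{lemma}

\begin{proof}
The equation reads $-\Delta M^i=\sum_j(M^i\nabla M^j-M^j\nabla M^i)\cdot\nabla M^j-\tau^i$. The potential is antisymmetric and small in the above Morrey norm. For such systems, with a source in $L^p$ and $d/2<p<d$, \cite[Theorem 1.2]{Sharp} gives $\nabla M\in L^{2p/(d-p)}_{\mathrm{loc}}$. We take $p=2d/3$ and obtain $\nabla M\in L^4_{\mathrm{loc}}$. Hence $\Delta M\in L^2_{\mathrm{loc}}$.
\end{proof}

For $d=2$ we use the inequalities of Ladyzhenskaya and of Brezis and Gallou\"et \cite{BG}:
\begin{align}
\|f\|_4^4&\le C\|f\|_2^2\|f\|_{1,2}^2&&\text{for }f\in W^{1,2},\label{Lad}\\
\|f\|_\infty^2&\le C\|\nabla f\|_2^2\log\big(e+\|\Delta f\|_2^2/\|\nabla f\|_2^2\big)&&\text{for }0\neq f\in W^{2,2}\cap W_0^{1,2}.\label{BG}
\end{align}

\begin{lemma}\label{L:coercive}
Let $d=2$ and $E,r,\sigma>0$. There is $C$ such that $\|\Delta M\|_2^2\le C(1+\|\tau\|_2^2)$ for all $M\in W^{2,2}_n$ with $|M|=1$, $\|\nabla M\|_2\le E$ and $\sup_x\frac12\int_{\Omega\cap B_r(x)}|\nabla M|^2\le2\pi-\sigma$.
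\end{lemma}

\begin{proof}
Otherwise there are such maps $M_k$ with $\ell_k=\|\Delta M_k\|_2^{-1}\to0$ and $\ell_k\|\tau_k\|_2\to0$. Consider $u_k=M_k(\ell_k\,\cdot)$ on $\Omega_k=\Omega/\ell_k$. By elliptic regularity, $\nabla u_k$ is bounded in $W^{1,2}(\Omega_k)$. The tension of $u_k$ tends to zero in $L^2$. Since $|\Delta M|^2=|\tau|^2+|\nabla M|^4$, we have $\|\nabla u_k\|_4\to1$.

Inequality \eqref{Lad} holds on $\Omega_k$ with a uniform constant. With a partition of unity it gives
\[
\|\nabla u_k\|_4^4\le C\sup_x\|\nabla u_k\|^2_{L^2(\Omega_k\cap B_1(x))}\|\nabla u_k\|_{1,2}^2.
\]
So some unit discs carry energy bounded away from zero. We translate their centres to the origin and flatten the boundary if it stays at bounded distance. A subsequence converges, locally weakly in $W^{2,2}$ and locally strongly in $W^{1,2}$, to a nonconstant harmonic map of energy at most $2\pi-\sigma$. It is defined on the plane, or on a half-plane with the Neumann condition. After reflection in the second case, we have a nonconstant harmonic map $\R^2\to\Sp$ of energy less than $4\pi$. This is impossible: such a map extends to a harmonic map $\Sp\to\Sp$ \cite{SU}, whose energy is $4\pi$ times the modulus of its degree.
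\end{proof}

\end{document}
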